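\documentclass[11pt,twoside]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\CN}{\mathcal{C}_N}
\newcommand{\Wo}{\mathcal{W}_0}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\diag}{diag}
\newcommand{\pf}{\noindent\textbf{Proof:} }
\newcommand{\done}{$\qquad\Box$\medskip}
\newcommand{\step}[1]{\smallskip\emph{Step #1.}}

\newtheorem{thm}{\textbf{Theorem}}[section]
\newtheorem{lem}[thm]{\textbf{Lemma}}
\newtheorem{pro}[thm]{\textbf{Proposition}}
\newtheorem{rem}[thm]{\textbf{Remark}}
\newtheorem{cor}[thm]{\textbf{Corollary}}
\newtheorem{defn}[thm]{\textbf{Definition}}

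\begin{document}

\title[Sharp conditions for boundedness]{Sharp conditions for boundedness of weak solutions of degenerate quasilinear equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove an endpoint form of the local boundedness theorem of Monticelli, Rodney and Wheeden. Given a Sobolev inequality with gain $\sigma$, a single cutoff function suffices if its degenerate gradient $V$ satisfies, with $N=p\sigma'$,
$$V\in L^{N,1}\qquad\text{and}\qquad \int_0^t (V^*)^N=o\big((\log 1/t)^{1-N}\big)\quad\text{as }t\to0.$$
Planar examples show that this class is optimal; in particular, $L^{N,1}$ alone is not enough. No embedding for functions without compact support is assumed, and the coefficients may lie in critical Lorentz spaces. All three growth exponents may take their endpoint values, beyond each of which boundedness fails.
\end{abstract}

\maketitle

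\section{\textbf{Introduction}}

The aim of this paper is to find sharp conditions under which a Sobolev inequality forces local boundedness of weak solutions of
\begin{equation}\label{eq}
\dv\big(A(x,u,\nabla u)\big)=B(x,u,\nabla u)
\end{equation}
in an open set $\Omega\subset\R^n$. We use the framework of Monticelli, Rodney and Wheeden \cite{MRW1}. Fix $1<p<\infty$ and a symmetric nonnegative semidefinite matrix $Q(x)$ with $|Q|\in L^{p/2}_{loc}(\Omega)$. The structural conditions are
\begin{equation}\label{struct}
\begin{cases}
(i)\quad A(x,z,\xi)=\sqrt{Q(x)}\,\tilde A(x,z,\xi),\\
(ii)\quad \xi\cdot A(x,z,\xi)\ge a^{-1}|\sqrt{Q(x)}\,\xi|^p-h|z|^\gamma-g,\\
(iii)\quad |\tilde A(x,z,\xi)|\le a|\sqrt{Q(x)}\,\xi|^{p-1}+b|z|^{\gamma-1}+e,\\
(iv)\quad |B(x,z,\xi)|\le c|\sqrt{Q(x)}\,\xi|^{\psi-1}+d|z|^{\delta-1}+f,
\end{cases}
\end{equation}
with constants $a,\gamma,\psi,\delta>1$ and nonnegative measurable coefficients $b,c,\dots,h$.

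The space $W^{1,p}_Q(\Omega)$ is obtained by completing the locally Lipschitz functions of finite norm under $\|u\|_{L^p(\Omega)}+\|\sqrt Q\nabla u\|_{L^p(\Omega)}$. Its elements are pairs $(u,\nabla u)$. We denote such a pair by $u$, although the first entry need not determine the second; see \cite{SW2}. Let $\Lip_0(E)$ be the class of Lipschitz functions with compact support contained in $E$. We call $u\in W^{1,p}_Q(\Omega)$ a \emph{weak solution} if $A(\cdot,u,\nabla u)$ and $B(\cdot,u,\nabla u)$ are locally integrable and
\begin{equation}\label{weak}
\int_\Omega\big[\nabla\varphi\cdot A(x,u,\nabla u)+\varphi B(x,u,\nabla u)\big]\,dx=0\qquad\text{for all }\varphi\in\Lip_0(\Omega).
\end{equation}

Theorem 1.2 of \cite{MRW1} extends results of Serrin \cite{S} and of Sawyer and Wheeden \cite{SW1} to this class. It makes three assumptions on the small balls of a quasimetric:
\begin{enumerate}
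\item[(a)] a Sobolev inequality with gain $\sigma>1$ for compactly supported functions;
\item[(b)] an infinite nested sequence of Lipschitz cutoff functions $\eta_j$, with $\sqrt Q\nabla\eta_j$ controlled in $L^{s^*}$ for some $s^*>p\sigma'$;
\item[(c)] for some $t$ with $\sqrt Q\nabla\eta_j\in L^{pt}$, a local embedding of all of $W^{1,p}_Q(\Omega)$ in $L^{pt'}$.
\end{enumerate}
Here primes denote dual exponents. The coefficients $c,d,f,g,h$ must be integrable to more than the critical power, and the growth exponents are restricted to
\begin{equation}\label{ranges}
\gamma<\sigma(p-1)+1,\qquad \psi<p+1-\sigma^{-1},\qquad \delta<p\sigma .
\end{equation}
Harnack's inequality and continuity are treated in the sequel \cite{MRW2}.

Later work has weakened the conditions on the data for equations of Poisson type. Global bounds for the Dirichlet problem with Orlicz data, where cutoff functions are not needed, are proved in weighted settings in \cite{CR,MR,CMR}; the survey \cite{C} asks about Lorentz data and lower order terms. Stummel--Kato data are treated in \cite{DF}, assuming also doubling and a Poincar\'e inequality. For linear uniformly elliptic equations, Sakellaris \cite{Sa} proved local estimates with all coefficients in the optimal Lorentz spaces.

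When $Q$ and $Q^{-1}$ are suitably integrable, Bella and Sch\"affner \cite{BS1,BS2} improved the threshold of Trudinger \cite{T}, which corresponds to $s^*>p\sigma'$; see also \cite{AAKT}. They use the Sobolev inequality on Euclidean spheres, which has no counterpart here. In the negative direction, Gao, Song, Yu and Zhang \cite{GSYZ} gave a fractal space on which a Faber--Krahn inequality and cutoff functions of controlled energy do not yield the cutoff Sobolev inequality.

We will remove (c), replace (b) by an optimal condition on one function, and reach the endpoints for the coefficients and in \eqref{ranges}.

Our hypotheses involve one measurable set $E\subset\Omega$ with $0<|E|<\infty$ and one number $r>0$. In \cite{MRW1}, $E$ is a quasimetric ball of radius $r$. Norms $\|\cdot\|_q$ and decreasing rearrangements $F^*$ refer to the probability measure $d\mu=dx/|E|$ on $E$, and $F^{**}(t)=t^{-1}\int_0^tF^*$. Recall that $F\in L^{q_1,q_2}$ means $\int_0^1(t^{1/q_1}F^*(t))^{q_2}\,dt/t<\infty$. We assume that for some $\sigma>1$ and $S>0$,
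\begin{equation}\label{sob}
\|w\|_{p\sigma}\le S\big(r\|\sqrt Q\nabla w\|_p+\|w\|_p\big)\qquad\text{for all }w\in\Lip_0(E).
\end{equation}
A \emph{cutoff function} is any $\eta\in\Lip_0(E)$ with $0\le\eta\le1$. We write
$$V=r|\sqrt Q\nabla\eta|,\qquad N=p\sigma',\qquad\text{so that}\quad \frac1p=\frac1N+\frac1{p\sigma}.$$
In the Euclidean case with $p<n$, $N$ is the dimension.

\begin{defn}
Let $\Gamma_F(t)=\big(\int_0^t(F^*)^N\big)^{1/N}$. We say that $F\in\CN$ if $F\in L^{N,1}$ and
\begin{equation}\label{log}
\lim_{t\to0}\,(\log 1/t)^{1/N'}\,\Gamma_F(t)=0.
\end{equation}
\end{defn}

The class $\CN$ contains $L^{s^*}$ for every $s^*>N$. It contains $t^{-1/N}(\log 2/t)^{-\beta}$ exactly when $\beta>1$. It is smaller than $L^{N,1}$, as one sees from $\sum_i2^{-i}t_i^{-1/N}\chi_{(0,t_i)}$ with $t_i\to0$ rapidly. Our main result is the following.

\begin{thm}\label{main}
Assume \eqref{sob}, and let $\eta$ be a cutoff function. Let $u$ be a weak solution of \eqref{eq}, where \eqref{struct} holds with $\gamma=\delta=p$, $p\le\psi<p+1$, $b\in L^{p'\sigma'}(E)$ and $e\in L^{p'}(E)$. Given $k>0$, put
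\begin{gather*}
\bar u=|u|+k,\qquad \bar c=(c\,\bar u^{\psi-p})^{\frac1{p+1-\psi}},\\
\bar b=b+k^{1-p}e,\qquad \bar h=h+k^{-p}g,\qquad \bar d=d+k^{1-p}f.
\end{gather*}
Let $W\in\CN$ and $H\ge0$ be measurable functions such that
\begin{equation}\label{WH}
V\le W,\qquad r^p\bar h\le H^p,\qquad r^{p-1}\bar b\,V\le WH^{p-1},
\end{equation}
and define
\begin{align*}
\alpha(t)&=t^{1/N}\big(1+W^*(t)+H^*(t)\big)+\big(t^{p/N}r^p\bar d^{\,*}(t)\big)^{\frac1{p-1}},\\
\omega(m)&=\int_0^m\alpha(t)\frac{dt}t+\sup_{0<t\le m}\Big\{t^{1/N}r\,\bar c^{\,*}(t)+\Big(1+\log\frac mt\Big)^{1/N'}\Gamma_W(t)\Big\}.
\end{align*}
There are positive constants $\ep_0$ and $C$, depending only on $p,\sigma,a,S$, such that if $0<m\le1$ and $\omega(m)\le\ep_0$, then
\begin{equation}\label{est}
\|u\|_{L^\infty(\{\eta=1\})}\le C\Big(k+m^{-\frac1{p\sigma}}\|u\chi_{\{\eta>1/4\}}\|_{p\sigma}\Big)<\infty .
\end{equation}
Such an $m$ exists whenever $H\in L^{N,1}$, $\bar d\in L^{\sigma',1/(p-1)}$ and $t^{1/N}\bar c^{\,*}(t)\to0$ as $t\to0$.
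\end{thm}

\begin{rem}\label{choices}
One choice in \eqref{WH} is $W=V$ and $H=r\bar h^{1/p}+r\bar b^{1/(p-1)}$. Another is
\begin{equation}\label{second}
W=V+(r^{p-1}\bar bV)^{1/p},\qquad H=r\bar h^{1/p}+(r^{p-1}\bar bV)^{1/p}.
\end{equation}
The proof uses parts (ii)--(iv) of \eqref{struct} only at $(x,u(x),\nabla u(x))$ with $\eta(x)>1/4$. So the coefficients may depend on $u$, and may be replaced by $0$ where $\eta\le1/4$.
\end{rem}

The first corollary allows equality in \eqref{ranges}. It also allows equality in the conditions imposed on $c,d,h$ in \cite[Corollary 1.11]{MRW1}. An exponent with denominator $0$ is read as $\infty$.

\begin{cor}\label{crit}
Assume \eqref{sob}, and let $\eta$ be a cutoff function with $V\in\CN$. Let \eqref{struct} hold with
$$p<\gamma\le\sigma(p-1)+1,\qquad p\le\psi\le p+1-\sigma^{-1},\qquad p<\delta\le p\sigma,$$
and suppose that on $E$,
\begin{gather*}
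b\in L^{\frac{p\sigma}{\sigma(p-1)+1-\gamma}},\qquad c\in L^{\frac{p\sigma}{\sigma(p+1-\psi)-1}},\qquad d\in L^{\frac{p\sigma}{p\sigma-\delta}},\qquad h\in L^{\frac{p\sigma}{p\sigma-\gamma}},\\
e\in L^{p'\sigma',\frac1{p-1}},\qquad f\in L^{\sigma',\frac1{p-1}},\qquad g\in L^{\sigma',\frac1p}.
\end{gather*}
Then every weak solution is bounded on $\{\eta=1\}$. If $V\in L^{s^*}$ for some $s^*>N$, the condition on $e$ can be relaxed to $e\in L^{p'\sigma'}$.
\end{cor}

When the coefficients are bounded, \eqref{struct} for smaller exponents implies \eqref{struct} at the endpoints. The corollary then covers all of \eqref{ranges} with $\le$ in place of $<$. Next, under the integrability assumptions of \cite{MRW1}, the number $m$ can be computed.

\begin{cor}\label{quant}
Assume \eqref{sob}, and let $\eta$ be a cutoff function with $\|V\|_{s^*}\le C_*$ for some $s^*\in(N,\infty]$. Let $u$ be a weak solution, where \eqref{struct} holds with $\gamma=\delta=p\le\psi<p+1$. Let $\epsilon_1,\epsilon_2,\epsilon_3\in(0,1]$ and $\vartheta=1-N/s^*$, and suppose that
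\begin{align*}
Z={}&\big(1+r^{p-1}\|\bar b\|_{p'\sigma'}\big)^{\frac1\vartheta}+\big(r^p\|\bar c^{\,p}\|_{\frac N{p-\epsilon_1}}\big)^{\frac1{\epsilon_1}}\\
&+\big(r^p\|\bar h\|_{\frac N{p-\epsilon_2}}\big)^{\frac1{\epsilon_2}}+\big(r^p\|\bar d\|_{\frac N{p-\epsilon_3}}\big)^{\frac1{\epsilon_3}}
\end{align*}
is finite. Then for every $q\in(0,p\sigma]$,
\begin{equation}\label{estq}
\|u\|_{L^\infty(\{\eta=1\})}\le C\big(k+Z^{N/q}\|u\|_q\big),
\end{equation}
where $C$ depends only on $p,\sigma,a,S,s^*,C_*,q$ and the $\epsilon_i$.
\end{cor}

\begin{rem}
Write $s^*=s'p$. The quantity $\bar Z$ of \cite{MRW1} satisfies $Z\le\bar Z^{1/\vartheta}$. Hence the case $q=sp$ of \eqref{estq} gives \cite[Theorem 1.2]{MRW1}, without (c), with the power $\bar Z^{\sigma/(\sigma-s)}$. This is the power reached in the proof there. The value $s/(\sigma-s)$ printed in the statement of the arXiv version is too small, by the following example.

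The power $N/q$ in \eqref{estq} cannot be lowered. Let $Q=\mathrm{Id}$, $p<n$, $E$ be the unit ball, and $u=(1+|Rx|^{p'})^{-M}$ with $M$ large. Then $|\Delta_pu|\le du^{p-1}$ with $d=CR^p(1+R|x|)^{-p}$. We have $Z\le CR$, $u(0)=1$ and $\|u\|_q\le CR^{-n/q}$. Now let $k\to0$ and $R\to\infty$.

The second Lorentz indices for $d,f,g,h$ cannot be raised, by a classical example. Near $0$, the unbounded function $u=\log\log(1/|x|)$ has $|\Delta_pu|\in L^{n/p,q/(p-1)}$ and $|\nabla u|^p\in L^{n/p,q/p}$ for all $q>1$. For $g$ and $h$, take $A=|\xi|^{p-2}\xi-|\nabla u|^{p-2}\nabla u$ and $B=0$.
\end{rem}

We turn to the sharpness of the remaining hypotheses. The examples are planar and exist for all $p,\sigma>1$ with $N\ge2$. This is no restriction when $n\ge2$, since scaling \eqref{sob} at an interior Lebesgue point of $|Q|^{p/2}$ gives $N\ge n$. The first two results concern the model equation
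\begin{equation}\label{model}
\dv\big(|\sqrt Q\nabla u|^{p-2}Q\nabla u\big)=0 .
\end{equation}

\begin{thm}\label{sharp}
Let $N\ge2$, and let $F\in L^1(0,1)$ with $F\notin\CN$. On a unit square $\Omega=E\subset\R^2$ there are a positive definite $Q$ with $|Q|\in L^{p/2}(\Omega)$ which satisfies \eqref{sob} with $r=1$, a cutoff function with $V^*\le CF^{**}$, and a weak solution of \eqref{model} which is essentially unbounded on a compact subset of the interior of $\{\eta=1\}$.
\end{thm}

By Hardy's inequality, $F\in\CN$ implies $F^{**}\in\CN$. Thus \emph{a bound $V^*\le CF^{**}$ guarantees boundedness under \eqref{sob} if and only if $F\in\CN$.} At $s^*=N$, it does not help to impose the hypotheses on all small balls.

\begin{thm}\label{balls}
Let $N\ge2$. There are a rectangle $\Omega\subset\R^2$, a matrix $Q$ with $|\sqrt Q|\in L^N(\Omega)$ and a symmetric quasimetric inducing the Euclidean topology, with the following properties.
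\begin{enumerate}
\item[(a)] Inequality \eqref{sob} holds, with one constant $S$, on every ball $B(P,r)$ with $r$ less than some $r_1(P)>0$.
\item[(b)] Each such ball has cutoff functions $\eta_j$, equal to $1$ on $B(P,r/6)$ and on the support of $\eta_{j+1}$, with $r\|\sqrt Q\nabla\eta_j\|_N\le C2^j$.
\item[(c)] $W^{1,p}_Q(\Omega)$ embeds in $L^{p\sigma}(\Omega)$.
\item[(d)] Equation \eqref{model} has a weak solution which is not locally bounded.
\end{enumerate}
\end{thm}

So \cite[Theorem 1.2]{MRW1} is false for $s^*=p\sigma'$. As \cite{MRW1} permits, our $r_1$ is not locally bounded below. We do not decide whether such a lower bound would change the outcome.

\begin{thm}\label{growth}
Let $N\ge2$, and let one of $\gamma,\psi,\delta$ exceed its bound in \eqref{ranges}. Then on a square $\Omega=E\subset\R^2$ there are a matrix $Q$ satisfying \eqref{sob}, with $|\sqrt Q|\in L^{s^*}(\Omega)$ for some $s^*>N$, and an equation satisfying \eqref{struct} with constant coefficients, which has a weak solution that is not locally bounded.
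\end{thm}

The proof of Theorem \ref{main} starts from De Giorgi's level set inequalities. As in \cite{BS1}, the cutoff functions used in them depend on the solution. The iteration is different: we show that the rearrangements of $\bar u$ on the sets $\{\eta>\lambda\}$ satisfy a sub-mean value inequality for a random walk on dyadic scales. The two parts of the definition of $\CN$ make it exponentially unlikely that the walk uses up the range of $\eta$ before reaching a coarse scale. Corollary \ref{crit} follows the two stage scheme of Brezis and Kato \cite{BK}. Subsolutions growing exponentially along thin channels appear in earlier counterexamples \cite{FSS,BS2}.

\section{\textbf{Preliminary Definitions and Lemmas}}

Replacing $Q,\tilde A,A,B$ by $r^2Q,r^{p-1}\tilde A,r^pA,r^pB$, we assume in Sections 2--4 that $r=1$. We write $Dw=\sqrt Q\nabla w$, and let $\Wo$ be the closure of $\{(w,Dw):w\in\Lip_0(E)\}$ in $L^p(E)\times L^p(E)^n$. By Fatou's lemma, \eqref{sob} holds on $\Wo$. In Sections 2 and 3, $C$ depends only on $p,\sigma,a,S$.

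Assumption (c) is used in \cite{MRW1} to obtain a product rule. For truncations it is not needed.

\begin{lem}\label{prod}
Let $u\in W^{1,p}_Q(\Omega)$, $\zeta\in\Lip_0(E)$, $0\le l<l'<\infty$ and $\Phi(s)=\min\{(s-l)_+,l'-l\}$. Then $\zeta\Phi(u)\in\Wo$, with
$$D(\zeta\Phi(u))=\Phi(u)D\zeta+\zeta\chi_{\{l<u\le l'\}}Du .$$
It is the limit, in $\Wo$ and a.e., of uniformly bounded Lipschitz functions which vanish wherever $\zeta$ does.
\end{lem}

\pf The functions $\Phi_\ep(s)=\ep^{-1}\int_{s-\ep}^s\Phi$ are $C^1$ and tend uniformly to $\Phi$. Their derivatives tend to $\chi_{(l,l']}$ boundedly and at every point. Let $u_i$ be locally Lipschitz functions representing $u$, with $u_i\to u$ a.e. In $\zeta\Phi_\ep(u_i)$ and its gradient, let $i\to\infty$ and then $\ep\to0$. Since $D\zeta\in L^p$, dominated convergence applies, and a diagonal sequence has the stated properties. \done

Applied to $u$ and $-u$, the lemma also covers $\zeta\Phi(|u|)$ and $\zeta\sign(u)\Phi(|u|)$. By \eqref{struct}(i), these are admissible test functions in \eqref{weak} as soon as $\tilde A(\cdot,u,\nabla u)\in L^{p'}(\{\zeta\ne0\})$.

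The next lemma is Maz'ya's truncation argument; see \cite{BCLS}. Put
$$\|w\|_{p\sigma,p}^p=\int_0^1w^*(t)^p\,t^{-p/N}dt .$$

\begin{lem}\label{lor}
For $w\in\Wo$, $\|w\|_{p\sigma}\le C\|w\|_{p\sigma,p}\le C(\|Dw\|_p+\|w\|_p)$.
\end{lem}

\pf Let $x_i=2^{ip}\mu\{|w|>2^i\}^{1/\sigma}$, $i\in\mathbf Z$. Then $\|w\|^p_{p\sigma,p}$ is comparable to $\sum x_i$, and $\|w\|_{p\sigma}^{p\sigma}$ to $\sum x_i^\sigma$. This gives the first inequality. For $w\in\Lip_0(E)$, apply \eqref{sob} to $w_i=\min\{(|w|-2^i)_+,2^i\}$ to get $x_{i+1}\le C(\|Dw_i\|_p^p+\|w_i\|_p^p)$, and sum over $i$. Fatou's lemma extends the result to $\Wo$. \done

For $0\le\lambda'<\lambda\le1$ we use the notation
$$\chi_\lambda=\chi_{\{\eta>\lambda\}},\qquad E(\lambda',\lambda)=\{\lambda'<\eta<\lambda\},\qquad \zeta_{\lambda',\lambda}=\min\Big\{1,\frac{(\eta-\lambda')_+}{\lambda-\lambda'}\Big\}.$$
Then $\zeta_{\lambda',\lambda}$ is a cutoff function, and $|D\zeta_{\lambda',\lambda}|=V\chi_{E(\lambda',\lambda)}/(\lambda-\lambda')$ a.e.

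\begin{lem}\label{layers}
Let $F\in L^N$, $\mu(G)\le t\le1$ and $j\ge1$. Every interval $I\subset[0,1]$ contains $j$ disjoint intervals $(\lambda',\lambda)$ such that
$$\frac{\|F\chi_{G\cap E(\lambda',\lambda)}\|_N}{\lambda-\lambda'}\le\frac{2j^{1/N'}}{|I|}\,\Gamma_F(t).$$
\end{lem}

\pf Divide $I$ into $2j$ equal parts. For at least $j$ of them, the integral of $|F|^N$ over $G\cap E(\lambda',\lambda)$ is at most $\Gamma_F(t)^N/j$. \done

We can now prove local higher integrability instead of assuming it.

\begin{pro}\label{emb}
If \eqref{sob} holds and $V\in\CN$, then $u\chi_{\lambda_0}\in L^{p\sigma}$ for every $u\in W^{1,p}_Q(\Omega)$ and every $\lambda_0\in(0,1)$.
\end{pro}

\pf Let $u_i=\min\{(|u|-2^i)_+,2^i\}$ and $y_i=\|Du_i\|_p+\|u_i\|_p$, so that $\sum_{i\ge0} y_i^p<\infty$. For large $i$, the set $G=\{|u|>2^i\}$ has measure at most $2^{-i}$. By Lemma \ref{layers} and \eqref{log}, for large $i$ there are $2i$ disjoint intervals $(\lambda',\lambda)\subset(0,\lambda_0)$ with $\|\chi_GD\zeta_{\lambda',\lambda}\|_N\le1/(2S)$. For each of them, \eqref{sob} applied to $\zeta_{\lambda',\lambda}u_i$ and H\"older's inequality give
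$$\|u_i\chi_\lambda\|_{p\sigma}\le\tfrac12\|u_i\chi_{\lambda'}\|_{p\sigma}+Sy_i .$$
Since $u_i\le2^i$, iteration yields $\|u_i\chi_{\lambda_0}\|_{p\sigma}\le2^{-i}+2Sy_i$. Therefore
$$\sum_{i\ge0}2^{ip\sigma}\mu\{|u|>2^{i+1},\ \eta>\lambda_0\}\le\sum_{i\ge0}\|u_i\chi_{\lambda_0}\|_{p\sigma}^{p\sigma}<\infty .\qquad\Box$$

\subsection{An energy inequality for weak solutions}

\begin{pro}\label{energy}
In the setting of Theorem \ref{main}, let $1/4\le\lambda'<\lambda\le1$, $\ell\ge k$ and $v=(\bar u-\ell)_+\chi_{\lambda'}$. Suppose that $\mu\{v>0\}\le t\le1$ and that $\alpha(s)+s^{1/N}\bar c^{\,*}(s)\le\ep$ for $0<s<t$. If $\ep$ is small enough, depending only on $p,\sigma,a,S$, then
\begin{equation}\label{cacc}
\|v\chi_\lambda\|_{p\sigma}\le\frac C{\lambda-\lambda'}\|Wv\chi_{E(\lambda',\lambda)}\|_p+C\ell\Big(\int_0^t\alpha(s)^ps^{-p/N}ds\Big)^{1/p}.
\end{equation}
\end{pro}

\pf Write $\zeta=\zeta_{\lambda',\lambda}$, $G=\{v>0\}$, $w=\zeta v$ and $T=Wv\chi_{E(\lambda',\lambda)}/(\lambda-\lambda')$. By Proposition \ref{emb} and H\"older's inequality, $T\in L^p$ and $\tilde A(\cdot,u,\nabla u)\in L^{p'}(\{\eta>\lambda'\})$. Since $v|D\zeta|\le T$, Lemma \ref{prod} and dominated convergence show that $w\in\Wo$, with $|Dw|\le T+\zeta|Du|\chi_G$.

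Use $\zeta^p\sign(u)\min\{v,M\}$ as a test function, apply \eqref{struct}, and let $M\to\infty$. With all integrals taken with respect to $\mu$,
\begin{align*}
a^{-1}\int_G\zeta^p|Du|^p\le\int_G\Big[\bar h(\zeta\bar u)^p&+p\zeta^{p-1}v|D\zeta|\big(a|Du|^{p-1}+\bar b\bar u^{p-1}\big)\\
&+\zeta^pv\big(c|Du|^{\psi-1}+\bar d\bar u^{p-1}\big)\Big].
\end{align*}
By \eqref{WH}, Young's inequality and $v\le\bar u$,
\begin{align*}
pa\,\zeta^{p-1}v|D\zeta||Du|^{p-1}&\le(4a)^{-1}\zeta^p|Du|^p+CT^p,\\
\zeta^{p-1}v|D\zeta|\,\bar b\bar u^{p-1}&\le T(H\zeta\bar u)^{p-1}\le T^p+(H\zeta\bar u)^p,\\
cv|Du|^{\psi-1}&\le(\bar cv)^{p+1-\psi}|Du|^{\psi-1}.
\end{align*}
Let $I$ be the integral in \eqref{cacc} and put $X=\|\zeta\chi_GDu\|_p$. Since $\zeta\bar u\le w+\ell$ on $G$, we obtain
\begin{equation}\label{pre}
X^p\le C\Big[\|T\|_p^p+\|\bar cw\|_p^{p+1-\psi}X^{\psi-1}+\int(H^p+\bar d)w^p+\ell^p\int_GH^p+\ell^{p-1}\int\bar dw\Big].
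\end{equation}
Young's inequality with exponents $p/(\psi-1)$ and $p/(p+1-\psi)$ absorbs $X^{\psi-1}$, at the cost of a term $C_\psi\|\bar cw\|_p^p$ with $C_\psi\le C^{1/(p+1-\psi)}$. For $\psi\le p+1-\sigma^{-1}$ this is a constant of the stated kind.

\emph{For $\psi>p+1-\sigma^{-1}$, all constants in this paper, including those of Theorem \ref{main} and Corollary \ref{quant}, are allowed to depend on $\psi$ as well.}

Since $w^*=0$ on $[t,1)$, the Hardy--Littlewood inequality gives
\begin{gather*}
\int(1+H^p+\bar c^{\,p}+\bar d)w^p\le(3\ep^p+\ep^{p-1})\|w\|_{p\sigma,p}^p,\qquad \int_GH^p\le I,\\
\int\bar dw\le\int_0^t\alpha^{p-1}w^*s^{-p/N}ds\le I^{1/p'}\|w\|_{p\sigma,p}.
\end{gather*}
Combining these with \eqref{pre} and Lemma \ref{lor}, we have
$$\|w\|^p_{p\sigma,p}\le C\Big[\|T\|_p^p+\ep^{p-1}\|w\|^p_{p\sigma,p}+\ell^pI+\ell^{p-1}I^{1/p'}\|w\|_{p\sigma,p}\Big].$$
The left side is finite by Lemma \ref{lor}. For small $\ep$ it follows that $\|w\|_{p\sigma,p}\le C(\|T\|_p+\ell I^{1/p})$, which implies \eqref{cacc}. \done

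\section{\textbf{Proof of Theorem \ref{main}}}

The right side of \eqref{est} is finite by Proposition \ref{emb}. Under the conditions in the last sentence of the theorem, $\omega(m)\to0$ as $m\to0$. It remains to prove the estimate. Since $\alpha(t)\le C\alpha(s)$ for $t/4\le s\le t$, the hypothesis $\omega(m)\le\ep_0$ implies, with $\ep=C\ep_0$,
\begin{equation}\label{small}
\alpha(t)+t^{1/N}\bar c^{\,*}(t)+\Big(1+\log\frac mt\Big)^{1/N'}\Gamma_W(t)\le\ep\qquad\text{for }0<t\le m.
\end{equation}
Put $m_j=2^{-j}m$, $Y=k+m^{-1/(p\sigma)}\|u\chi_{1/4}\|_{p\sigma}$ and
$$U_j(\lambda)=\min\big\{\ell\ge k:\ \mu\{\bar u>\ell,\ \eta>\lambda\}\le m_j\big\},\qquad j\ge0 .$$
This is nondecreasing in $j$ and nonincreasing in $\lambda$. We must show that $U_j(7/8)\le CY$ for all $j$.

\step1 We claim that for each $\beta\in(0,1)$, if \eqref{small} holds with $\ep$ small enough depending also on $\beta$, then
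\begin{equation}\label{rough}
U_j(1/2)\le2^{\beta j}Y\qquad\text{for all }j\ge0 .
\end{equation}
This step does not use the finiteness of $\int_0^m\alpha\,dt/t$.

For $j=0$ the claim is Chebyshev's inequality. Fix $j\ge1$, and let $J=\lfloor\beta j/2\rfloor$ and $\ell_i=2^{J+\beta i/2}Y$. The set $G=\{\bar u>\ell_0,\ \eta>1/4\}$ has measure at most $m_J$. By Lemma \ref{layers} and \eqref{small}, there are disjoint intervals $(\lambda_i',\lambda_i)\subset(1/4,1/2)$, $1\le i\le j$, listed in increasing order, with
$$\|W\chi_{G\cap E(\lambda_i',\lambda_i)}\|_N\le C_\beta\,\ep\,(\lambda_i-\lambda_i').$$
Let $\lambda_0=1/4$. We show by induction that for $0\le i\le j$,
\begin{equation}\label{ind}
\mu\{\bar u>\ell_i,\ \eta>\lambda_i\}\le m_{J+i},\qquad \|(\bar u-\ell_i)_+\chi_{\lambda_i}\|_{p\sigma}\le\ell_i\,m_{J+i}^{1/(p\sigma)} .
\end{equation}
This holds for $i=0$ because $(\bar u-\ell_0)_+\le|u|$. If it holds for some $i<j$, then \eqref{cacc} and H\"older's inequality give, for small $\ep$,
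$$\|(\bar u-\ell_i)_+\chi_{\lambda_{i+1}}\|_{p\sigma}\le C_\beta\,\ep\,\ell_i\,m_{J+i}^{1/(p\sigma)}\le(\ell_{i+1}-\ell_i)\,m_{J+i+1}^{1/(p\sigma)} .$$
Both parts of \eqref{ind} follow for $i+1$. The case $i=j$ gives $U_j(1/2)\le\ell_j\le2^{\beta j}Y$.

\step2 We derive the sub-mean value inequality. Let $\kappa=1/(4p\sigma)$ and
$$\alpha_j=\sum_{i\ge0}2^{-\kappa|i-j|}\sup_{[m_{i+1},m_i]}\alpha .$$
Then
\begin{equation}\label{env}
0<\alpha_i\le2^{\kappa|i-j|}\alpha_j,\qquad \sum_{j\ge0}\alpha_j\le C\int_0^m\alpha\,\frac{dt}t\le C\ep_0 .
\end{equation}
From now on $\beta=\kappa/256$, and $\ep_0$ is so small that \eqref{rough} holds.

Let $j\ge1$, $5/8<\lambda\le7/8$ and $0<\Delta\le1/8$. Put
$$\lambda'=\lambda-\Delta,\qquad \ell=U_{j-1}(\lambda'),\qquad v=(\bar u-\ell)_+\chi_{\lambda'},\qquad \Sigma=\sum_{i\ge1}2^{-3\kappa i}\big(U_{j-1+i}(\lambda')-\ell\big).$$
Then $\mu\{v>0\}\le m_{j-1}$. On the interval $[m_{j-1+i},m_{j-2+i})$, $i\ge1$, we have $v^*\le U_{j-1+i}(\lambda')-\ell$ and $\alpha\le2^{\kappa i}\alpha_j$. Also $m_{j+i}^{1/(p\sigma)}=2^{-4\kappa i}m_j^{1/(p\sigma)}$. Summing over these intervals gives
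\begin{gather*}
\|v\|_{p\sigma}\le Cm_j^{1/(p\sigma)}\Sigma,\qquad \|Wv\|_p\le C\alpha_jm_j^{1/(p\sigma)}\Sigma,\\
\Big(\int_0^{m_{j-1}}\alpha^ps^{-p/N}ds\Big)^{1/p}\le C\alpha_jm_j^{1/(p\sigma)} .
\end{gather*}
We also have $\|Wv\chi_{E(\lambda',\lambda)}\|_p\le R(\Delta)\|v\|_{p\sigma}$, where
$$R(\Delta)=\sup\big\{\|W\chi_G\|_N:\ G\subset E(\lambda-\Delta,\lambda),\ \mu(G)\le m_{j-1}\big\}$$
is nondecreasing in $\Delta$. By Chebyshev's inequality, $U_j(\lambda)\le\ell+m_j^{-1/(p\sigma)}\|v\chi_\lambda\|_{p\sigma}$. So \eqref{cacc} yields
\begin{equation}\label{one}
U_j(\lambda)\le(1+C_0\alpha_j)\,\ell+\frac{C_0\min\{\alpha_j,R(\Delta)\}}\Delta\,\Sigma .
\end{equation}

Define $\theta>0$ and a probability distribution $(\pi_i)_{i\ge0}$ by
\begin{equation}\label{pi}
\theta\sum_{i\ge1}2i\,2^{-\kappa i}=2^\kappa-1,\qquad \pi_i=\theta2^{-3\kappa i}\quad(i\ge1),\qquad \pi_0=1-\sum_{i\ge1}\pi_i .
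\end{equation}
Let $K=C_0/\theta$, and take $\ep_0$ so small that $K\sum\alpha_j\le1/32$. Call $\Delta$ \emph{admissible} if $\Delta\ge K\min\{\alpha_j,R(\Delta)\}$. Start from the admissible value $K\alpha_j$, and halve it as long as it exceeds $1/j$ and its half is admissible. We end with an admissible $\Delta=\Delta(j,\lambda)\le K\alpha_j$ such that
\begin{equation}\label{alt}
\text{either}\quad\Delta\le1/j\qquad\text{or}\quad\Delta<2KR(\Delta/2)\le2KR(\Delta).
\end{equation}
Since $\ell\le\ell+\theta\Sigma=\sum_{i\ge0}\pi_iU_{j-1+i}(\lambda')$, inequality \eqref{one} gives
\begin{equation}\label{mean}
U_j(\lambda)\le\exp(C_0\alpha_j)\sum_{i\ge0}\pi_i\,U_{j-1+i}\big(\lambda-\Delta(j,\lambda)\big).
\end{equation}

\step3 We iterate \eqref{mean}. Fix $j_0\ge1$, and let $(X_\nu)_{\nu\ge0}$ be the random walk with $X_0=j_0$ whose independent increments equal $i-1$ with probability $\pi_i$. For $J\ge0$, let $\tau_J$ be the first time that $X_\nu\le J$. The facts we need about this walk are in Lemma \ref{walk} of Appendix 1. Redefine
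$$\lambda_0=7/8,\qquad \Delta_\nu=\Delta(X_\nu,\lambda_\nu),\qquad \lambda_{\nu+1}=\lambda_\nu-\Delta_\nu,$$
up to the first time $\tau$ at which $X_\tau=0$ or $\lambda_\tau\le5/8$. Then $\tau\le\tau_0<\infty$ almost surely, and $\lambda_\tau>1/2$.

Let $\Pi=\exp\big(C_0\sum_{\nu<\tau_0}\alpha_{X_\nu}\big)$. Applying \eqref{mean} $\nu$ times and then \eqref{rough}, we find
$$U_{j_0}(7/8)\le\EE\big[\Pi\,U_{X_{\nu\wedge\tau}}(\lambda_{\nu\wedge\tau})\big]\le Y\,(\EE\,\Pi^2)^{1/2}\big(\EE\,4^{\beta X_{\nu\wedge\tau}}\big)^{1/2}.$$
For small $\ep_0$, Lemma \ref{walk}(ii) with $g_j=2C_0\alpha_j$ and \eqref{env} give $\EE\,\Pi^2\le4$. Since $2\beta<\kappa$, Lemma \ref{walk}(i) shows that $4^{\beta\sup X_\nu}$ is integrable. Letting $\nu\to\infty$, we obtain
\begin{equation}\label{stop}
U_{j_0}(7/8)\le2Y\big(\EE\,4^{\beta X_\tau}\big)^{1/2}.
\end{equation}

\step4 We claim that for small $\ep_0$,
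\begin{equation}\label{tail}
\PP(\tau<\tau_J)\le\exp\big(-\kappa(J+1)/64\big)\qquad\text{for all }J\ge0 .
\end{equation}
Write $I=J+1$, and consider a path with $\tau<\tau_J$. Then $X_\nu\ge I$ for $\nu\le\tau$, so $\lambda_\tau\le5/8$ and $1/4\le\sum_{\nu<\tau}\Delta_\nu<1$.

Call a step $\nu<\tau$ \emph{long} if $\Delta_\nu>1/I$. There are at most $I$ long steps. For each of them the second alternative in \eqref{alt} holds, so there is a set $G_\nu\subset E(\lambda_{\nu+1},\lambda_\nu)$ with $\mu(G_\nu)\le m_J$ and $\Delta_\nu<2K\|W\chi_{G_\nu}\|_N$. These sets are disjoint, and their union has measure at most $Im_J\le m$. By H\"older's inequality and \eqref{small},
$$\sum_{\nu\text{ long}}\Delta_\nu\le2KI^{1/N'}\Gamma_W(Im_J)\le2K\ep\Big(\frac I{1+\log(2^J/I)}\Big)^{1/N'}\le C\ep\le\frac18 .$$
The other steps therefore contribute at least $1/8$. Hence $\sum_{\nu<\tau_J}\min\{K\alpha_{X_\nu},1/I\}\ge1/8$. Apply Lemma \ref{walk}(ii) with $g_j=\frac\kappa4\min\{IK\alpha_j,1\}$. By Markov's inequality,
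$$\PP(\tau<\tau_J)\le\exp\Big(-\frac{\kappa I}{32}+\frac{\kappa I}2K\sum_j\alpha_j\Big)\le\exp\Big(-\frac{\kappa I}{64}\Big).$$

\step5 Let $l\ge1$ and $J=\lfloor l/2\rfloor$. If $X_\tau=l$, then either $\tau<\tau_J$, or the walk rises by at least $l/2$ after time $\tau_J$. By \eqref{tail}, Lemma \ref{walk}(i) and the strong Markov property,
$$\PP(X_\tau=l)\le\exp(-\kappa l/128)+2^{-\kappa l/2}.$$
Since $4^{\beta l}=2^{\kappa l/128}$, it follows that $\EE\,4^{\beta X_\tau}\le C$, independently of $j_0$. Letting $j_0\to\infty$ in \eqref{stop} gives $\bar u\le CY$ a.e.\ on $\{\eta>7/8\}$, and Theorem \ref{main} is proved. \done

\section{\textbf{Proofs of the Corollaries}}

\noindent\textbf{Proof of Corollary \ref{crit}:} Take $k=1$. By Remark \ref{choices}, we may regard \eqref{struct} as holding with $\gamma=\delta=p$, and with $b,c,d,h$ replaced by
$$b_1=b|u|^{\gamma-p}\chi_{1/4},\qquad c\chi_{1/4},\qquad d_1=d|u|^{\delta-p}\chi_{1/4},\qquad h_1=h|u|^{\gamma-p}\chi_{1/4}.$$
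Proposition \ref{emb} and H\"older's inequality give $b_1\in L^{p'\sigma'}$, $d_1,h_1\in L^{\sigma'}$ and $\bar c\in L^N$. Put
$$H=C\big(h_1^{1/p}+b_1^{1/(p-1)}+g^{1/p}+e_1\big).$$
In the general case we take $e_1=e^{1/(p-1)}$ and $W=V$. If $V\in L^{s^*}$ and $e\in L^{p'\sigma'}$, we take $e_1=(eV)^{1/p}$, which lies in $L^q$ for some $q>N$, and $W=V+e_1$. In both cases \eqref{WH} holds, $W\in\CN$, and $g^{1/p},e_1\in L^{N,1}$.

In particular $H\in L^N$, and $\alpha(t)+t^{1/N}\bar c^{\,*}(t)\to0$ as $t\to0$. So for every $\ep>0$, \eqref{small} holds for some $m$. By \eqref{rough}, $u\chi_{1/2}\in L^q$ for every $q<\infty$.

Since $\gamma,\delta>p$, the exponents assumed for $b,d,h$ strictly exceed $p'\sigma',\sigma',\sigma'$. The functions $b_1,d_1,h_1$ are therefore integrable on $\{\eta>1/2\}$ to powers greater than $p'\sigma',\sigma',\sigma'$. Thus $H\chi_{1/2}\in L^{N,1}$ and $\bar d\chi_{1/2}\in L^{\sigma',1/(p-1)}$. Now apply Theorem \ref{main} with the cutoff function $(2\eta-1)_+$ and with $2W$ in place of $W$. \done

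\noindent\textbf{Proof of Corollary \ref{quant}:} Let $0<\lambda'<\lambda\le1$. We apply Theorem \ref{main} to the cutoff function $\zeta_{\lambda',\lambda}$, using the functions \eqref{second} with $W$ divided by $\lambda-\lambda'$. For $\varsigma>N$,
$$t^{1/N}F^*(t)\le\Gamma_F(t)\le t^{\frac1N-\frac1\varsigma}\|F\|_\varsigma .$$
We use this for $F=V$, $(\bar bV)^{1/p}$, $\bar c$, $\bar h^{1/p}$, $\bar d^{1/p}$, with $1-N/\varsigma$ equal to $\vartheta$, $\vartheta/p$, $\epsilon_1/p$, $\epsilon_2/p$, $\epsilon_3/p$ respectively. In each case $\|F\|_\varsigma\le CZ^{1-N/\varsigma}$. Hence for $0<\varrho\le1$,
$$\omega\big((\varrho/Z)^N\big)\le\frac{C\varrho^{\,\epsilon}}{\lambda-\lambda'},\qquad \epsilon=\frac1p\min\{\vartheta,\epsilon_1,\epsilon_2,\epsilon_3\}.$$
Choose $\varrho^{\,\epsilon}$ to be a small multiple of $\lambda-\lambda'$. Then $M(\lambda)=\|u\|_{L^\infty(\{\eta\ge\lambda\})}$ satisfies
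$$M(\lambda)\le Ck+C\big((\lambda-\lambda')^{-1/\epsilon}Z\big)^{\frac N{p\sigma}}\|u\chi_{\lambda'}\|_{p\sigma}<\infty .$$
This settles $q=p\sigma$. For $q<p\sigma$, we have $\|u\chi_{\lambda'}\|_{p\sigma}\le M(\lambda')^{1-q/(p\sigma)}\|u\|_q^{q/(p\sigma)}$, and Young's inequality gives
$$M(\lambda)\le\tfrac12M(\lambda')+Ck+C(\lambda-\lambda')^{-N/(\epsilon q)}Z^{N/q}\|u\|_q .$$
Iterate this along $\lambda_i=(1+x^i)/2$, $i\ge0$, where $x^{N/(\epsilon q)}=3/4$. Since $M(1/2)<\infty$, we obtain \eqref{estq}. \done

\section{\textbf{Proofs of Theorems \ref{sharp}, \ref{balls} and \ref{growth}}}

In this section points of the plane are written $(x,y)$, norms are taken with respect to Lebesgue measure, and $\ee$ is the base of the natural logarithm. Since $N\ge2$, the classical space $W^{1,p}$ of a bounded planar Lipschitz domain embeds in $L^{p\sigma}$.

\medskip\noindent\textbf{Proof of Theorem \ref{sharp}:} Let $\Omega=(0,1)\times(-\frac12,\frac12)$. Fix a cutoff function $\eta=\eta_1(x)\eta_2(y)$ with $\eta_1=1$ on $[\frac14,\frac34]$ and $\eta_2=1$ on $[-\frac14,\frac14]$. Put
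$$F_0(t)=\min\{F^{**}(t),t^{-1/N}\},\qquad \phi(s)=\ee^{-s/N}F_0(\ee^{-s}),\quad s>0.$$
The function $F_0$ is nonincreasing and $tF_0(t)$ is nondecreasing. So $0<\phi\le1$ and $|(\log\phi)'|\le1$. If $\int^\infty\phi<\infty$, then $\phi(s)\to0$, and hence $F_0=F^{**}\ge F^*$ near $0$. Since $F\notin\CN$, one of the following holds:
$$\text{(I)}\ \ \int^\infty\phi=\infty;\qquad\qquad\text{(II)}\ \ \int^\infty\phi<\infty\ \text{ and }\ \limsup_{s\to\infty}s^{N-1}\int_s^\infty\phi^N>0 .$$

\step1 We build $Q$ from thin strips. The data of a \emph{strip} are a number $L\ge1$ and positive functions $m\le1$ and $w$ on $[0,L]$, such that $\int_0^Lw=1$ and $\log m$, $\log w$ have Lipschitz constant at most $N+1$. We place the strip on the graph of a Lipschitz function $g$ by the bi-Lipschitz map
$$(\xi,z)\in(0,L)\times(0,1)\ \longmapsto\ x=\int_0^\xi w,\quad y=g(x)+z\,\frac{m(\xi)}{w(\xi)},$$
whose Jacobian is $m$. On the image $\Sigma$ we define $Q$ by $|D\varphi|=m^{-1/N}|\nabla_{\xi,z}\varphi|$. Then
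$$\int_\Sigma|D\varphi|^p=\iint m^{1/\sigma}|\nabla_{\xi,z}\varphi|^p\,d\xi\,dz,\qquad |Dx|=\VV:=wm^{-1/N}.$$
As a function of $x$, the thickness $m/w$ has integral $|\Sigma|$. Its Lipschitz constant is at most $2(N+1)\sup m/w^2$, and $m/w^2\le\VV^{-2}$ because $N\ge2$.

Cut $(0,L)$ into intervals of length between $1$ and $2$, on each of which $m$ is comparable to a constant. The classical Sobolev inequality gives
\begin{equation}\label{cell}
\|\varphi\|^p_{L^{p\sigma}(\Sigma)}\le C\int_\Sigma|D\varphi|^p+C\iint m^{1/\sigma}|\varphi|^p\,d\xi\,dz .
\end{equation}
Let $\ell=\sup m^{1/\sigma}/w$. Integrating in $z$, we deduce that
\begin{equation}\label{leak}
\|\varphi\|^p_{L^{p\sigma}(\Sigma)}\le C\int_\Sigma|D\varphi|^p+C\ell\int_0^1|\varphi(x,g(x))|^p\,dx .
\end{equation}
The constants here depend only on $p$ and $N$.

\step2 We need three kinds of strips. Each comes with an interval $I\subset(0,1)$ and a map $\xi\mapsto t$ carrying $m\,d\xi$ to Lebesgue measure on $I$, such that
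\begin{equation}\label{fit}
\VV\le CF_0(t).
\end{equation}
For each kind we can make $\sup I$ arbitrarily small and $\inf\VV$ arbitrarily large, with $C$ fixed. For the last two kinds we can make $\ell$ arbitrarily small as well.

\emph{Cores}, in case (I). For large $s_0$, choose $L$ with $\int_{s_0}^{s_0+L}\phi=1$. Let $m=t=\ee^{-s_0-\xi}$ and $w=\phi(s_0+\xi)$. Then $\VV=F_0(t)$, and $F_0$ is unbounded. If $\varphi$ vanishes at $\xi=0$, integration by parts gives
$$\int_0^L\ee^{-\xi/\sigma}|\varphi|^p\,d\xi\le(p\sigma)^p\int_0^L\ee^{-\xi/\sigma}|\varphi_\xi|^p\,d\xi .$$
So on a core, the last term of \eqref{cell} can be omitted when $\varphi\in\Lip_0(\Omega)$.

\emph{Sheaths}, in case (I). There are arbitrarily large $s$ with $\phi(s)\ge s^{-2}$. For such $s$, take the constants $w=1/L=s^{-2N'}$ and $m=w\ee^{-s}/2$, and let $I=(\ee^{-s}/2,\ee^{-s})$. Then $\VV=2^{1/N}s^{-2}\ee^{s/N}\le2F_0(\ee^{-s})$ and $\ell\le s^{2N'}\ee^{-s/\sigma}$.

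\emph{Channels}, in case (II). Let $\Lambda=\Lambda(p,N)\ge1$ be the constant of Step 5, and fix $\epsilon>0$ with $\epsilon<1/N$ and $2p\Lambda\epsilon<1/\sigma$. There are $c>0$ and arbitrarily large $J$ with
$$P:=\int_J^{(1+\epsilon)J}\phi^N\ge cJ^{1-N};$$
otherwise a geometric series would contradict (II). For $J\le s\le(1+\epsilon)J$ put
$$\nu=1+\frac{\epsilon J\phi^N}P,\qquad d\xi=\nu\,ds,\qquad t=\ee^{-s},\qquad m=\frac t\nu,\qquad w=K\phi\,\nu^{-1/N},$$
where $K$ is chosen so that $\int w\,d\xi=1$. Then $L=2\epsilon J$ and $\VV=KF_0(t)$. The Lipschitz conditions hold because $\nu\ge1$ and $|d\log\nu/ds|\le N$. Moreover
$$(\epsilon J)^{1/N'}P^{1/N}\le\frac1K=\int\phi\,\nu^{1/N'}ds\le L .$$
The left side is bounded below independently of $J$, which proves \eqref{fit}. On our interval $\nu\le CJ^N$ and $\max\phi\ge1/(CJ)$, so $\phi\ge\ee^{-\epsilon J}/(CJ)$. Thus $w\ge\ee^{-\epsilon J}/(CJ^3)$, while $m\le\ee^{-J}$. Hence $\inf\VV\to\infty$ and $\ell\to0$ as $J\to\infty$.

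\step3 Starting from $g_0=0$, place a strip $\Sigma_i$ on the graph of $g_{i-1}$, and let the graph of $g_i$ be its upper edge. In case (I) we use consecutive triples sheath, core, sheath, choosing the data of each core before those of its two sheaths. In case (II) we use only channels. Outside the strips let $Q=\mathrm{Id}$. By Step 2 we can arrange inductively that:
\begin{enumerate}
\item[(1)] the intervals $I$ of the strips are disjoint, and $\VV\ge1$;
\item[(2)] $g_i-g_{i-1}$ has maximum and Lipschitz constant at most $2^{-i-3}$;
\item[(3)] if $\Sigma_i$ is not a core, then $\ell\int_0^1|\varphi(x,g_{i-1}(x))|^pdx\le2^{-i}\|D\varphi\|_p^p$ for $\varphi\in\Lip_0(\Omega)$.
\end{enumerate}
For (3), note that $Q$ is already defined and uniformly elliptic below the graph of $g_{i-1}$. So it suffices to integrate along vertical lines and take $\ell$ small.

The parts of $\Omega$ below and above all the strips are Lipschitz domains. Adding their Sobolev inequalities to \eqref{leak} for the sheaths and channels, and to \eqref{cell} for the cores, we obtain
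\begin{equation}\label{glob}
\|\varphi\|_{p\sigma}\le C\|D\varphi\|_p\qquad\text{for }\varphi\in\Lip_0(\Omega).
\end{equation}
On the strips, (1) and (2) give $|Dy|\le C\VV$, and so $|\sqrt Q|\le C\VV$. By \eqref{fit} and (1), $|\sqrt Q|^*\le C\max\{1,F_0\}$. Since $p<N$, this shows that $|Q|\in L^{p/2}(\Omega)$. It also shows that $V^*\le CF^{**}$.

By Lemma \ref{comp} of Appendix 2, it remains to find Lipschitz functions $U_j\ge0$ with summable $W^{1,p}_Q$ norms, and subsolutions $u_j\in U_j+\Wo$, such that for large $j$, $u_j>j-2$ on a subset of $[\frac13,\frac23]\times[0,\frac18]$ of positive measure.

\step4 In case (I), let $U_j$ be equal to $j$ on the $j$th core, linear in $z$ on its two sheaths, and $0$ elsewhere. By making the three areas small we ensure that $\|U_j\|_p\le2^{-j}$. Let $G_j$ be the part of the core where $\frac13<x<\frac23$. Its area depends only on the data of the core. Now $\|DU_j\|_p^p$ is $j^p$ times the sum of the numbers $\ell$ of the two sheaths, so we can also arrange that $\|DU_j\|_p\le2^{-j}|G_j|^{1/(p\sigma)}$. Let $u_j$ minimize $\|D\cdot\|_p$ on $U_j+\Wo$. It solves \eqref{model}, and by \eqref{glob},
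$$\|u_j-U_j\|_{p\sigma}\le2C\|DU_j\|_p<|G_j|^{1/(p\sigma)}$$
for large $j$. Hence $u_j>j-1$ on a subset of $G_j$ of positive measure.

\step5 In case (II), let $\Psi=\xi+\log\sin\pi z$. With derivatives taken in $(\xi,z)$, we have $|\nabla\Psi|\ge1$ and $|\nabla^2\Psi|\le\pi^2|\nabla\Psi|^2$. Therefore on any strip,
$$\dv\big(m^{1/\sigma}|\nabla\ee^{\Lambda\Psi}|^{p-2}\nabla\ee^{\Lambda\Psi}\big)\ge m^{1/\sigma}(\Lambda\ee^{\Lambda\Psi})^{p-1}|\nabla\Psi|^p\big((p-1)\Lambda-C(p,N)\big),$$
and we fix $\Lambda\ge1$ making the right side nonnegative. Let $U_j=(j\ee^{\Lambda\Psi}-1)_+$ on $\Sigma_j$, and $U_j=0$ elsewhere. This is the positive part of a subsolution and vanishes near $z=0$ and $z=1$. So it is a Lipschitz subsolution of \eqref{model} in $\Omega$. It is at least $j-1$ where $z=\frac12$. The $p$th power of its norm is at most $Cj^pL\,\ee^{p\Lambda L-J/\sigma}$, which tends to $0$ as $J\to\infty$ by the choice of $\epsilon$. So the norms can be made summable, and we take $u_j=U_j$. \done

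\noindent\textbf{Proof of Theorem \ref{balls}:} We work in coordinates $(x,z)\in(0,1)\times(-2,1)$. For $i\ge1$ let $w_i=2^{-i}$ and $\Sigma_i=\{-2w_i<z\le-w_i\}$. Let $\omega=\omega_i$ on $\Sigma_i$ and $\omega=1$ elsewhere, where $1=\omega_0>\omega_1>\cdots$ tends to $0$ rapidly. Put $y=\int_0^z\omega^N$, let $\Omega$ be the resulting rectangle in the $(x,y)$ plane, and let $\sqrt Q=\diag(\omega^{-1},\omega^{N-1})$. Then
$$dx\,dy=\omega^Ndx\,dz,\qquad |D\varphi|=\omega^{-1}|\nabla_{x,z}\varphi| .$$
In particular $|\sqrt Q|\in L^N(\Omega)$.

Let $\varphi$ be locally Lipschitz. Integration along vertical segments starting in $\{z<-1\}$ gives
$$\iint_{\Sigma_i}|\varphi|^p\,dx\,dz\le Cw_i^p\iint_{\Sigma_i}|\varphi_z|^p\,dx\,dz+C\omega_{i-1}^{p-N}\|\varphi\|^p_{W^{1,p}_Q(\Omega)} .$$
We require $(\omega_i/\omega_{i-1})^{N-p}\le2^{-i}w_i^p$. Since $N/\sigma=N-p$, the classical Sobolev inequality on squares of side $w_i$ then yields
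\begin{equation}\label{strip}
\|\varphi\|^p_{L^{p\sigma}(\Sigma_i)}\le Cw_i^{p(1-2/N)}\Big(\int_{\Sigma_i}|D\varphi|^p+2^{-i}\|\varphi\|^p_{W^{1,p}_Q(\Omega)}\Big).
\end{equation}
Summing over $i$ and adding the regions where $\omega=1$ proves (c). For $\varphi\in\Lip_0(\Omega)$ the segments can start at $z=-2$, and the last norm in \eqref{strip} can be replaced by $\|D\varphi\|_p$. Thus \eqref{glob} holds.

By Step 5 above, with $m$ constant,
$$U_i=\big(i\,\ee^{\Lambda x/w_i}|\sin(\pi z/w_i)|^\Lambda-1\big)_+\chi_{\Sigma_i}$$
is a Lipschitz subsolution. Its norm is at most $2^{-i}$ if $\omega_i$ is small enough. Lemma \ref{comp} gives a solution with $u\ge U_i$ for all $i$. It is unbounded near every point of $\{z=0\}$, which proves (d).

Measure distances by the maximum norm in $(x,z)$, and define
$$\Phi(P,s)=\sup_{P''}\frac{\omega(P'')\,s^2}{s+|P-P''|},\qquad \rho(P,P')=\Phi(P,s)+\Phi(P',s)\quad\text{with }s=|P-P'|,$$
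where $\Phi(P,0)=0$. The function $\Phi$ is continuous and nondecreasing in $s$. It satisfies $\Phi(P,2s)\le4\Phi(P,s)$, and $\Phi(P',s)\le2\Phi(P,s)$ if $|P-P'|\le s$. Hence $\rho$ is a symmetric quasimetric. Always $\Phi(P,s)\ge\omega(P)s$. Equality holds for small $s$, because every point is a local maximum of $\omega$.

So for small $r$, the ball $B=B(P,r)$ lies between the squares of radii $R/3$ and $R$ about $P$, where $R=r/\omega(P)$. Since $\omega=\omega(P)$ on at least half of each of these squares, $|B|$ is comparable to $\omega(P)^NR^2$. Thus $r|B|^{-1/N}$ is comparable to $R^{1-2/N}$, and (a) follows once we show that
$$\|\varphi\|_{p\sigma}\le CR^{1-2/N}\|D\varphi\|_p\qquad\text{for }\varphi\in\Lip_0(B).$$
Treat the upper and lower halves of the larger square separately. On a half where $\omega$ is constant, this is the classical inequality for functions vanishing on three sides. For small $R$, the only other possibility is the lower half of a square centered on $\{z=0\}$. There we sum \eqref{strip} over the $i$ with $w_i\le R$.

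For (b), take nested products $\eta_j$ of functions of $x$ and of $z$, equal to $1$ on the square of radius $R/6$ and supported inside that of radius $R/3$, with $|\nabla_{x,z}\eta_j|\le C2^j/R$. For small $R$ they do not depend on $z$ near $z=0$, so they are Lipschitz in $(x,y)$. Finally,
$$\int|D\eta_j|^N\,dx\,dy=\iint|\nabla_{x,z}\eta_j|^N\,dx\,dz\le C2^{jN}R^{2-N}\le C2^{jN}|B|\,r^{-N}.\qquad\Box$$

\noindent\textbf{Proof of Theorem \ref{growth}:} Let $\Omega=(1,2)\times(-\frac12,\frac12)$. For small $\theta>0$ put
$$\varrho=\frac{1+\theta}N,\qquad \beta=\frac1p-\varrho-\theta,\qquad \sqrt Q=|y|^{-\varrho}\diag(|y|^\theta,|y|).$$
Note that $\beta\to1/(p\sigma)$ as $\theta\to0$. Since $\varrho-\theta<1/N$, we have $|\sqrt Q|\in L^{s^*}$ for some $s^*>N$. Tile each dyadic band $t<|y|<2t$ by rectangles of height $t$ and width comparable to $t^\theta$. The rescaled Sobolev inequality on these rectangles, followed by Hardy's inequality in $y$ (valid since $p\varrho<1$), gives
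$$\|\varphi\|_{p\sigma}^p\le C\int\big(|D\varphi|^p+|y|^{-p\varrho}|\varphi|^p\big)\le C\|D\varphi\|_p^p,\qquad\varphi\in\Lip_0(\Omega).$$

For both $u=|y|^{-\beta}$ and $u=x|y|^{-\beta}$, $|Du|$ is comparable to $|y|^{\theta-1/p}$. Replacing $|y|$ by $\max\{|y|,\ep\}$ and letting $\ep\to0$ shows that $u\in W^{1,p}_Q(\Omega)$. It is enough to define $A$ and $B$ at the points $((x,y),u,\nabla u)$; at all other points we use the operator \eqref{model}.

If $\gamma>\sigma(p-1)+1$, take $u=x|y|^{-\beta}$, $A=(|y|^{\beta-1},0)$ and $B=0$. Then $A$ is integrable and divergence free, and for small $\theta$,
$$A\cdot\nabla u=|y|^{-1}\ge C^{-1}|Du|^p,\qquad |\tilde A|=|y|^{-1/p'-2\theta}\le u^{\gamma-1}.$$

In the other two cases take $u=|y|^{-\beta}$ and $\tilde A=|Du|^{p-2}Du$. Then $A=(0,-\beta^{p-1}\sign(y)|y|^{\beta+p\theta})$ is absolutely continuous in $y$, and $B=\dv A$ satisfies $|B|=C|y|^{\beta+p\theta-1}$. For small $\theta$, this is at most $Cu^{\delta-1}$ if $\delta>p\sigma$, and at most $C|Du|^{\psi-1}$ if $\psi>p+1-\sigma^{-1}$. \done

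\section{\textbf{Appendix 1}}

Here we prove the facts about the random walk of Section 3, by standard supermartingale arguments. Recall that $0<\kappa<1/4$ and that $(\pi_i)$ is given by \eqref{pi}.

\begin{lem}\label{walk}
The times $\tau_J$ are almost surely finite, and the following hold.
\begin{enumerate}
\item[(i)] $\PP(\sup_\nu X_\nu\ge X_0+l)\le2^{-\kappa l}$ for $l\ge0$.
\item[(ii)] If $0\le g_j\le\kappa/4$ and $g_{j+i}\le2^{\kappa i}g_j$ for all $j\ge1$ and $i\ge0$, then
$$\EE\exp\Big(\sum_{\nu<\tau_J}g_{X_\nu}\Big)\le\exp\Big(2\sum_{j>J}g_j\Big).$$
\end{enumerate}
\end{lem}

\pf Since $\sum i\pi_i<1$, the walk has negative drift, so $\tau_J<\infty$ almost surely. By \eqref{pi}, $\sum_{i\ge0}\pi_i2^{\kappa i}\le2^\kappa$. Thus $2^{\kappa X_\nu}$ is a positive supermartingale, and (i) is its maximal inequality.

For (ii) we may assume $X_0>J$. Let $\Phi(j)=\exp\big(2\sum_{J<l\le j}g_l\big)$ for $j\ge J$. Fix $j>J$ and put $x_i=2(g_j+\dots+g_{j+i-1})$. Then $x_i\le2i\,2^{\kappa i}g_j$ and $\exp(x_i)\le2^{\kappa i}$. Hence
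$$\sum_{i\ge1}\pi_i\big(\exp(x_i)-1\big)\le\sum_{i\ge1}\pi_i\,x_i\exp(x_i)\le\theta g_j\sum_{i\ge1}2i\,2^{-\kappa i}\le g_j .$$
Since $\Phi(j-1+i)=\Phi(j-1)\exp(x_i)$, it follows that
$$\exp(g_j)\sum_{i\ge0}\pi_i\Phi(j-1+i)\le\exp(2g_j)\Phi(j-1)=\Phi(j).$$
So $\exp\big(\sum_{l<\nu}g_{X_l}\big)\Phi(X_\nu)$, stopped at $\tau_J$, is a supermartingale. As $\Phi\ge1$, Fatou's lemma gives (ii). \done

\section{\textbf{Appendix 2}}

This appendix contains the form of the comparison principle used in Section 5. We take $E=\Omega$ bounded. An element $v\in W^{1,p}_Q(\Omega)$ is a \emph{subsolution} of \eqref{model} if $\int|Dv|^{p-2}Dv\cdot D\varphi\le0$ for all nonnegative $\varphi\in\Lip_0(\Omega)$.

\begin{lem}\label{comp}
Suppose that $\|\varphi\|_p\le C\|D\varphi\|_p$ on $\Lip_0(\Omega)$. Let $U_j\ge0$ be Lipschitz functions with $\sum_j\|U_j\|_{W^{1,p}_Q(\Omega)}<\infty$. Then \eqref{model} has a weak solution $u$ such that $u\ge u_j$ a.e., for every $j$ and every subsolution $u_j\in U_j+\Wo$.
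\end{lem}

\pf The space $\Wo$ is reflexive, and $\|D\cdot\|_p$ is an equivalent norm on it. So $\|D\cdot\|_p$ has a minimizer $u$ on $\sum_iU_i+\Wo$, and $u$ solves \eqref{model}. There are $\varphi_l\in\Lip_0(\Omega)$ such that
$$v_l=U_j-\sum_{i\le l}U_i+\varphi_l\ \longrightarrow\ v:=u_j-u\qquad\text{in }W^{1,p}_Q(\Omega)\text{ and a.e.}$$
Let $\Phi(s)=s_+^2/(1+s_+)$. For $l\ge j$ we have $v_l\le\varphi_l$, so $\Phi(v_l)\in\Lip_0(\Omega)$. Since $\Phi'$ is bounded and continuous, these nonnegative functions converge in $\Wo$ to $(\Phi(v),\Phi'(v)Dv)$. Testing both $u_j$ and $u$ with them and subtracting, we get
$$\int\Phi'(v)\big(|Du_j|^{p-2}Du_j-|Du|^{p-2}Du\big)\cdot(Du_j-Du)\le0 .$$
By strict monotonicity, $\Phi'(v)Dv=0$ a.e. Hence $\Phi(v)=0$, that is, $u_j\le u$ a.e. \done

\begin{thebibliography}{MRW2}

\bibitem[AAKT]{AAKT} S. Armstrong, B. Avelin, T. Kuusi and A. Turpeinen, \emph{Coarse ellipticity and De Giorgi--Nash--Moser theory in the optimal range}, arXiv:2610.11879.

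\bibitem[BCLS]{BCLS} D. Bakry, T. Coulhon, M. Ledoux and L. Saloff-Coste, \emph{Sobolev inequalities in disguise}, Indiana Univ. Math. J. 44 (1995).

\bibitem[BS1]{BS1} P. Bella and M. Sch\"affner, \emph{Local boundedness and Harnack inequality for solutions of linear nonuniformly elliptic equations}, Comm. Pure Appl. Math. 74 (2021); arXiv:1901.07958.

\bibitem[BS2]{BS2} P. Bella and M. Sch\"affner, \emph{Local boundedness for $p$-Laplacian with degenerate coefficients}, arXiv:2209.05976.

\bibitem[BK]{BK} H. Brezis and T. Kato, \emph{Remarks on the Schr\"odinger operator with singular complex potentials}, J. Math. Pures Appl. 58 (1979).

\bibitem[C]{C} D. Cruz-Uribe, \emph{Bounded weak solutions with Orlicz space data: an overview}, arXiv:2410.17054.

\bibitem[CMR]{CMR} D. Cruz-Uribe, S. F. MacDonald and S. Rodney, \emph{Bounded solutions of degenerate elliptic equations with an Orlicz-gain Sobolev inequality}, arXiv:2412.07540.

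\bibitem[CR]{CR} D. Cruz-Uribe and S. Rodney, \emph{Bounded weak solutions to elliptic PDE with data in Orlicz spaces}, arXiv:2011.14491.

\bibitem[DF]{DF} G. Di Fazio, M. S. Fanciullo, D. D. Monticelli, S. Rodney and P. Zamboni, \emph{Matrix weights and regularity for degenerate elliptic equations}, arXiv:2302.02220.

\bibitem[FSS]{FSS} B. Franchi, R. Serapioni and F. Serra Cassano, \emph{Irregular solutions of linear degenerate elliptic equations}, Potential Anal. 9 (1998).

\bibitem[GSYZ]{GSYZ} J. Gao, Y. Song, Z. Yu and J. Zhang, \emph{Some open problems on sub-Gaussian upper estimates of heat kernels}, arXiv:2611.36450.

\bibitem[MR]{MR} S. F. MacDonald and S. Rodney, \emph{Bounded weak solutions of degenerate $p$-Poisson equations}, arXiv:2210.12441.

\bibitem[MRW1]{MRW1} D. D. Monticelli, S. Rodney and R. L. Wheeden, \emph{Boundedness of weak solutions of degenerate quasilinear equations with rough coefficients}, Differential Integral Equations 25 (2012); arXiv:1106.4811.

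\bibitem[MRW2]{MRW2} D. D. Monticelli, S. Rodney and R. L. Wheeden, \emph{Harnack's inequality and H\"older continuity for weak solutions of degenerate quasilinear equations with rough coefficients}, Nonlinear Anal. 126 (2015), 69--114.

\bibitem[Sa]{Sa} G. Sakellaris, \emph{Scale invariant regularity estimates for second order elliptic equations with lower order coefficients in optimal spaces}, arXiv:2005.14086.

\bibitem[SW1]{SW1} E. T. Sawyer and R. L. Wheeden, \emph{H\"older continuity of weak solutions to subelliptic equations with rough coefficients}, Mem. Amer. Math. Soc. 180 (2006).

\bibitem[SW2]{SW2} E. T. Sawyer and R. L. Wheeden, \emph{Degenerate Sobolev spaces and regularity of subelliptic equations}, Trans. Amer. Math. Soc. 362 (2010).

\bibitem[S]{S} J. Serrin, \emph{Local behavior of solutions of quasi-linear equations}, Acta Math. 111 (1964).

\bibitem[T]{T} N. S. Trudinger, \emph{On the regularity of generalized solutions of linear, non-uniformly elliptic equations}, Arch. Rational Mech. Anal. 42 (1971).

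\end{thebibliography}

\end{document}
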